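\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.10in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\des}{des}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}

\title{A direct count of nonnesting permutations avoiding 123}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowan recently found the generating function of the nonnesting permutations of
$\{1,1,\dots,n,n\}$ that avoid $123$, using a generating tree with two labels and
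two applications of the kernel method. We give a short combinatorial proof of his
formula. After reversal, each such word splits into a sequence of blocks joined
by Dyck paths, and the blocks are counted by indecomposable $321$-avoiding
permutations weighted by descents. The formula is the resulting geometric series.
The proof also interprets the two auxiliary series in the formula, as Cowan
asked: there are $2^{n-1}M_{n-2}$ blocks of size $n\ge2$, where $M_n$ is a
Motzkin number, and this accounts for the growth rate $6=2\cdot3$.
\end{abstract}

\maketitle

\section{Introduction}

A word of \emph{size} $n$ is an arrangement $w$ of the multiset
$\{1,1,\dots,n,n\}$. We consider two properties of such a word:
\begin{enumerate}
\item[(N)] $w$ is \emph{nonnesting} if it has no subsequence $abba$ with $a\ne b$;
\item[(A)] $w$ \emph{avoids} $123$ if it has no strictly increasing subsequence of
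  length three.
\end{enumerate}
Avoidance of $321$ is defined in the same way with decreasing subsequences. Let
$c_n$ count the words of size $n$ with both (N) and (A), so that $c_0=1$, and let
$C(z)=\sum_{n\ge0}c_nz^n$.

Nonnesting permutations were introduced by Elizalde \cite{E}. Elizalde and Luo
\cite{EL} counted those avoiding any two or more patterns of length three, and
asked for the count when only one pattern is forbidden. Up to symmetry there are
two cases. Archer and Laudone \cite{AL} settled $132$, and Cowan \cite{Cow}
settled $123$ with the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{Cow}}]\label{thm:main}
Define formal power series $V$ and $U$ by $V=1+zV^2$ and $U=1+3z+zU^2$. Then
\[
  C(z)\;=\;1+\frac{z(1+U)}{2-z(1+U)(1+V)}.
\]
\end{theorem}

Cowan's proof, to our knowledge the only earlier one, inserts the largest letter
repeatedly, derives a succession rule with two labels, and solves a system of
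functional equations in two catalytic variables. There $U$ and $V$ arise as roots
of kernels, and \cite[Remark~5.2]{Cow} asks what they count and why the growth
rate is $6$.

We prove the theorem by a direct decomposition, with no catalytic variables.
Reversal preserves (N) and exchanges $123$ with $321$, so $c_n$ also counts the
nonnesting words that avoid $321$. We call these words \emph{good}. Let $X$ be the
generating function of the good words in which the first copies of the letters
form an indecomposable permutation. We show that
\begin{equation}\label{eq:plan}
  C-1=\frac{X}{1-X(1+V)},\qquad X=\frac{z(1+U)}2 .
\end{equation}
Here $1+V$ counts the ways to join one block to the next, and $zU$ counts
indecomposable $321$-avoiding permutations with weight $4$ for each descent. The
argument also yields the following count, in which $M_0,M_1,\ldots=1,1,2,4,9,\ldots$
are the Motzkin numbers.

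\begin{corollary}\label{cor:motzkin}
For $n\ge2$ we have $[z^n]X=2^{n-1}M_{n-2}$.
\end{corollary}

For completeness we also recover two consequences that Cowan draws from the formula.

\begin{corollary}[\cite{Cow}]\label{cor:cowan}
The series $C$ has degree $4$ over $\Q(z)$, and
$c_n\sim\frac{9+6\sqrt3}{8\sqrt\pi}\,6^nn^{-3/2}$.
\end{corollary}

Section~\ref{sec:prelim} encodes a nonnesting word by a permutation and a Dyck
path, and Section~\ref{sec:crit} determines which pairs are good. The first
identity in \eqref{eq:plan} is proved in Section~\ref{sec:blocks} and the second
in Section~\ref{sec:des}. Section~\ref{sec:verif} compares the result with the
known values of $c_n$.

\section{Preliminaries}\label{sec:prelim}

Condition (N) says exactly that the second copies of the letters come in the same
order as the first copies. Call this order $\sigma=\sigma_1\cdots\sigma_n$ the
\emph{underlying permutation} of $w$, and let $p_i<q_i$ be the positions of
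$\sigma_i$ in $w$. Thus $p_1<\dots<p_n$ and $q_1<\dots<q_n$. Placing an up step
$\su$ at each $p_i$ and a down step $\sd$ at each $q_i$ gives a Dyck path $P$ of
semilength $n$. Every pair of a permutation and a Dyck path of the same size
comes from exactly one nonnesting word, and we write $w=(\sigma,P)$. Recall that
$V$ counts Dyck paths by semilength.

\begin{definition}
An index $i\in\{1,\dots,n\}$ is
\begin{itemize}
\item \emph{high} if $\sigma_i>\sigma_k$ for some $k>i$;
\item \emph{low} if $\sigma_j>\sigma_i$ for some $j<i$;
\item \emph{solo} if $P$ is at height $1$ after $2i-1$ steps.
\end{itemize}
\end{definition}

The indices $1$ and $n$ are always solo. The first $2i-1$ steps of $P$ contain
exactly $i$ up steps if $i$ is solo, and at least $i+1$ otherwise. Hence, for
$1<i<n$,
\begin{equation}\label{eq:solo}
  i\text{ is solo}\iff q_{i-1}<p_{i+1}.
\end{equation}
The permutation $\sigma$ avoids $321$ if and only if no index is both high and
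low. In that case an entry with a high index exceeds all earlier entries, so
\begin{equation}\label{eq:des}
  \sigma_i>\sigma_{i+1}\iff i\text{ is high and }i+1\text{ is low}.
\end{equation}
Such an $i$ is a \emph{descent}, and $\des\sigma$ is the number of descents.

Cut $\sigma$ after each $i$ for which $\{\sigma_1,\dots,\sigma_i\}=\{1,\dots,i\}$.
The pieces, each relabelled to start from the value $1$, are the \emph{blocks} of
$\sigma$, and $\sigma$ is \emph{indecomposable} if it has one block. In this way
permutations correspond bijectively to sequences of indecomposable permutations.
Every inversion lies within a block. So an index is high or low in $\sigma$
exactly when it is so in its block, and $\sigma$ avoids $321$ exactly when all its
blocks do. The first index of a block is never low, and the last is never high.
An index that is neither high nor low forms a block of size one.

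\section{An avoidance criterion}\label{sec:crit}

\begin{lemma}\label{lem:crit}
The word $w=(\sigma,P)$ is good if and only if
\begin{enumerate}
\item[(i)] $\sigma$ avoids $321$;
\item[(ii)] every index that is high or low is solo;
\item[(iii)] $q_i<p_{i+1}$ whenever $i$ and $i+1$ are both high or both low.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Necessity.} Let $w$ be good. Then (i) holds, since $\sigma$ is a subsequence
of $w$. If $i$ is high, a letter smaller than $\sigma_i$ occurs after position
$q_i$; if $i$ is low, a larger letter occurs before $p_i$. As $w$ avoids $321$,
\begin{equation}\label{eq:star}
\begin{aligned}
  i\text{ high}&\implies\text{no letter larger than $\sigma_i$ occurs before $q_i$},\\
  i\text{ low}&\implies\text{no letter smaller than $\sigma_i$ occurs after $p_i$}.
\end{aligned}
\end{equation}
If $i$ and $i+1$ are both high or both low, then $\sigma_i<\sigma_{i+1}$ by
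\eqref{eq:des}, and \eqref{eq:star} rules out $p_{i+1}<q_i$. This gives (iii).

If $i$ is not solo, then by \eqref{eq:solo} $w$ contains $abcabc$, where
$abc=\sigma_{i-1}\sigma_i\sigma_{i+1}$. This word contains every ordering of
$a,b,c$ except $cba$. So $cba$ must be the decreasing ordering, that is, $a<b<c$.
Now $c$ precedes the second $b$ and $a$ follows the first $b$, so by
\eqref{eq:star} the index $i$ is neither high nor low. This gives (ii).

\emph{Sufficiency.} Suppose that (i)--(iii) hold and that $w$ contains $321$.
Reversing $w$ and replacing each letter $a$ by $n+1-a$ exchanges first copies
with second copies and high with low, and it preserves these hypotheses. We may
therefore assume that the middle letter of the $321$ is a second copy, at position
$q_i$ say. Then there are $j$ and $k$ with
\[
  \sigma_j>\sigma_i>\sigma_k,\qquad p_j<q_i<q_k .
\]
Here $k>i$, so $i$ is high. By (i) it is not low, so $j>i$ and
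$p_{i+1}\le p_j<q_i$. By (iii), $i+1$ is not high, whence
$\sigma_{i+1}\le\sigma_k<\sigma_i$. Thus $i+1$ is low and $j\ge i+2$. But then
$p_{i+2}\le p_j<q_i$, so $i+1$ is not solo, contrary to (ii).
\end{proof}

\section{The block decomposition}\label{sec:blocks}

Cut a nonempty Dyck path at all its visits to height $1$. The pieces are an
initial $\su$, a final $\sd$, and one \emph{link} for each pair $i<j$ of
successive solo indices. This link has $2(j-i)$ steps and is at height $1$ only
at its two ends. It is therefore
\[
  \sd\su\quad(\text{with }j=i+1)\qquad\text{or}\qquad
  \su Q\sd\quad(\text{with $Q$ a Dyck path of semilength }j-i-1).
\]
Conversely, any sequence of links, placed between $\su$ and $\sd$, forms a Dyck
path. If each link is weighted by $z^{j-i-1}$, which records the non-solo indices
that it passes over, then links have generating function $1+V$.

When $j=i+1$ the link is $\sd\su$ or $\su\sd$, and its steps occupy the positions
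$q_i$ and $p_{i+1}$. So the inequality in (iii) just says that this link is
$\sd\su$.

\subsection{One block}

\begin{proposition}\label{prop:one}
An indecomposable $321$-avoiding permutation $\beta$ of size at least $2$ underlies
exactly $2^{2\des\beta-1}$ good words.
\end{proposition}

\begin{proof}
Each index of $\beta$ has exactly one of the types high and low, so (ii) requires
all indices to be solo. By (iii), there are two choices for the link from $i$ to
$i+1$ if the type changes there, and one choice otherwise. The sequence of types
begins with high and ends with low. By \eqref{eq:des} it changes $\des\beta$ times
from high to low, and hence $\des\beta-1$ times from low to high.
\end{proof}

\subsection{Joining the blocks}

\begin{proposition}\label{prop:join}
We have $C-1=X/\bigl(1-X(1+V)\bigr)$.
\end{proposition}

\begin{proof}
Consider the nonempty words $(\sigma,P)$ satisfying (i) and (ii). Condition (ii)
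says that each non-solo index is a block of size one. Let $\beta_1,\dots,\beta_h$
be the other blocks, in order. All their indices are solo, and they include the
first and last blocks of $\sigma$. Record
\begin{enumerate}
\item[(a)] each $\beta_t$, together with the links between its consecutive indices;
\item[(b)] for each $t<h$, the link from the last index of $\beta_t$ to the first
  index of $\beta_{t+1}$.
\end{enumerate}
The length of a link in (b) gives the number of one-element blocks between
$\beta_t$ and $\beta_{t+1}$, so the record determines $(\sigma,P)$. Conversely,
choose any $h\ge1$ indecomposable $321$-avoiding permutations, any two-step links
in (a), and any links in (b). These data are the record of a word satisfying (i)
and (ii).

Condition (iii) never involves two different blocks, since a block does not end
with a high index or begin with a low one. By Lemma~\ref{lem:crit}, the word is
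therefore good exactly when each item in (a), completed by an initial $\su$ and a
final $\sd$, is a good word. These items are then arbitrary words counted by $X$,
because all indices of such a word are solo. The links in (b) are unrestricted.
Hence $C-1=\sum_{h\ge1}X^h(1+V)^{h-1}$.
\end{proof}

For example, the good word $212351356464$ has $\sigma=21\,|\,3\,|\,564$ and
$P=\su\cdot\su\sd\cdot\su\su\sd\sd\cdot\sd\su\cdot\su\sd\cdot\sd$. Only the index
$3$ is not solo. The word decomposes into $2121$ and $223131$, joined by the link
$\su\su\sd\sd$.

\section{Counting by descents}\label{sec:des}

\subsection{The series \texorpdfstring{$U$}{U}}

It remains to evaluate a descent generating function. The method is standard (see
\cite{BBS} and \cite[Section~2.4]{ERZ}), and we include the details. A nonempty
Dyck path is \emph{primitive} if it is at height $0$ only at its two ends.

\begin{lemma}\label{lem:U}
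Let $I=\sum_\beta4^{\des\beta}z^{|\beta|}$, where $\beta$ runs over the
indecomposable $321$-avoiding permutations and $|\beta|$ is the size. Then $I=zU$.
\end{lemma}

\begin{proof}
For a $321$-avoiding permutation $\sigma$ of size $n$, put $m_0=0$ and
$m_i=\max(\sigma_1,\dots,\sigma_i)$. The map
\[
  \sigma\longmapsto\su^{m_1-m_0}\sd\;\su^{m_2-m_1}\sd\cdots\su^{m_n-m_{n-1}}\sd
\]
is the classical bijection onto Dyck paths of semilength $n$ \cite{K}. Its inverse
sets $\sigma_i=m_i$ if $m_i>m_{i-1}$, and otherwise takes $\sigma_i$ to be the
least value not yet used. The height after the $i$th down step is $m_i-i$, so
indecomposable permutations correspond to primitive paths. We have
$\sigma_i>\sigma_{i+1}$ exactly when $m_{i-1}<m_i=m_{i+1}$, so descents correspond
to factors $\su\sd\sd$.

A primitive path other than $\su\sd$ can be written uniquely as $\su RQ\sd$, with
$R$ primitive and $Q$ a Dyck path. Split it into the pair $(R,\su Q\sd)$. Every
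pair of primitive paths arises once, and semilengths add. The number of factors
$\su\sd\sd$ is preserved unless one of them straddles the end of $R$. That requires
$Q$ to be empty and $R$ to end in $\su\sd$, so that $R=\su\sd$. The only exception
is thus $\su\su\sd\sd$, which has weight $4z^2$ while its pair has weight $z^2$.
Therefore
\[
  I=z+I^2+(4-1)z^2 .
\]
So $I/z$ satisfies the equation defining $U$, which has a unique power series
solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The only good word of size $1$ is $11$. Proposition~\ref{prop:one} and
Lemma~\ref{lem:U} give $X=z+(I-z)/2=z(1+U)/2$. Substitute this into
Proposition~\ref{prop:join}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:motzkin}]
Iterating the splitting in Lemma~\ref{lem:U} turns an indecomposable
$321$-avoiding permutation of size $n\ge2$ with $k$ descents into a full binary
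tree with $n$ leaves, in which $k$ nodes have two leaves as children. Delete the
leaves. There remain $n-1$ nodes: $k$ with no child, $k-1$ with two children, and
$n-2k$ with a single child, which is either left or right. Forgetting these sides
gives one of the $M_{n-2}$ plane trees on $n-1$ nodes with at most two children
per node. Each such tree comes from $2^{n-2k}$ permutations, and so from
$2^{n-2k}\cdot2^{2k-1}=2^{n-1}$ good words.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cowan}]
Solving the quadratic equations gives
$X=\frac14\bigl(1+2z-\sqrt{(1-6z)(1+2z)}\bigr)$ and
$V=(1-\sqrt{1-4z})/(2z)$. Hence
\[
  \frac1{C-1}=\frac1X-1-V
  =\frac1{2z}\left(\sqrt{\frac{1-6z}{1+2z}}+\sqrt{1-4z}\right)-1 .
\]
Neither radicand, nor their product, is a square in $\Q(z)$. The four choices of
signs therefore give four distinct conjugates, and $C$ has degree $4$.

The series $X$ and $V$ have nonnegative coefficients, with $X(1/6)=1/3$ and
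$V(1/6)=3-\sqrt3$. Thus $|X(1+V)|\le(4-\sqrt3)/3<1$ for $|z|\le1/6$, and the only
singularity of $C$ in this disc is $z=1/6$. Near that point
$X=\frac13-\frac1{2\sqrt3}\sqrt{1-6z}+O(1-6z)$, while
$\partial C/\partial X=(1-X(1+V))^{-2}$ takes the value $9(2+\sqrt3)/2$. So
$C=C(1/6)-b\sqrt{1-6z}+O(1-6z)$ with $b=(9+6\sqrt3)/4$. For an algebraic series
with a unique dominant singularity, such an expansion implies
$c_n\sim b\,6^nn^{-3/2}/(2\sqrt\pi)$ \cite[Theorem~VI.4]{FS}.
\end{proof}

\begin{remark}
The coefficient $3$ in the equation for $U$ is the excess weight $4-1$ of the path
$\su\su\sd\sd$. The growth rate $6$ is already that of a single block, where
Corollary~\ref{cor:motzkin} exhibits it as $2$ times the growth rate $3$ of the
Motzkin numbers. Joining blocks does not increase it, because $X(1+V)<1$ at
$z=1/6$.
\end{remark}

\section{Verification}\label{sec:verif}

The proof uses no machine computation. The following checks can be done by hand.
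\begin{enumerate}
\item The indecomposable $321$-avoiding permutations of size $4$ are $2341$, $2413$,
  $3412$ and $4123$, with one descent each, and $3142$, with two. By
  Proposition~\ref{prop:one} they underlie $4\cdot2+8=16=2^3M_2$ good words.
\item From $X=z+2z^2+4z^3+16z^4+64z^5+288z^6+1344z^7+6528z^8+\cdots$,
  Proposition~\ref{prop:join} gives
  \[
    c_1,\dots,c_8\;=\;1,\ 4,\ 17,\ 82,\ 406,\ 2070,\ 10729,\ 56394 .
  \]
  These match the direct enumeration reported in \cite[Section~6]{Cow}.
\end{enumerate}

\section*{Acknowledgements}

Theorem~\ref{thm:main} and Corollary~\ref{cor:cowan} are due to Cowan, and the
derivation of the asymptotics from the formula follows his. The encoding by a
permutation and a Dyck path is standard \cite{E,EL,AL}. The bijection in
Lemma~\ref{lem:U} is a form of Krattenthaler's \cite{K}; Barnabei, Bonetti and
Silimbani \cite{BBS} used it to count descents, and the description by factors
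$\su\sd\sd$ appears in \cite{ERZ}. What is new here, as far as we know, is the
criterion of Section~\ref{sec:crit}, the decomposition of
Section~\ref{sec:blocks}, and Corollary~\ref{cor:motzkin}.

\end{document}
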